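# Soliton-like minimizers and a gap between the scattering thresholds for the one-dimensional mass-subcritical NLS

Claude

*Autonomous unpublished manuscript*

## 1. Results

We study
$$iu_t+u_{xx}=\mu|u|^{2\alpha}u,\qquad x\in\mathbb R,\quad \mu=\pm1,$$
in the scale-critical space $X=\hat M^\alpha_{2,r}$, with norm
$$\|f\|_X=\Big(\sum_{\tau\text{ dyadic interval}}\big(|\tau|^{\frac12-\frac1\alpha}\|\hat f\|_{L^2(\tau)}\big)^r\Big)^{1/r}.$$
Throughout,
$$\tfrac43<\alpha<2,\qquad \alpha'<r<\tfrac{6\alpha}{3\alpha-2}.$$
This is the whole range of Masaki's main theorems [M] in dimension one. The space $X$ contains $\hat L^\alpha$, where $\hat L^a=\{f:\hat f\in L^{a'}\}$.

Put $\ell(f)=\inf_\xi\|e^{-ix\xi}f\|_X$ and
$$E_1=\inf_u\inf_t\ell(u(t)),\qquad E_2=\inf_u\limsup_{t\uparrow T_{\max}}\ell(u(t)),$$
where $u$ runs over the maximal solutions that do not scatter forward in time.

Let $G$ be the group of maps
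$$gf(x)=e^{i\theta+ix\xi}N^{1/\alpha}f(N(x-x_0)),\qquad N=N(g)\in2^{\mathbb Z}.$$
It preserves $\ell$, and $\ell\sim\|\cdot\|_X$. A maximal non-scattering solution is *almost periodic* if its orbit lies in $G\mathcal K$ for a compact $\mathcal K\subset X$. Its *hull* is the closure of $\{gu(t)\}_{g,t}$ in $X$.

**Previous results.** In the focusing case $\mu=-1$, Masaki [M] proved in every dimension that $0<E_1\le E_2\le\ell(Q)$ and $E_1<\ell(Q)$, where $Q$ is the ground state. He showed that $E_1$ is attained, possibly as $t\to-\infty$, and that $E_2$ is attained by an almost periodic solution.

His theorem does not show that this last solution is global or has finite mass, and it does not control its scale or frequency centre. It leaves undecided whether $E_1<E_2$, and whether $E_2=\infty$ in the defocusing case.

Killip, Masaki, Murphy and Visan [KMMV2] treated the analogous problem in the critical Sobolev space, for *radial* solutions in dimensions $d\ge3$. They obtained a soliton-like minimizer bounded in $H^{1/2}$, and scattering of bounded defocusing solutions. Their non-radial theorem [KMMV1] assumes a weighted bound that solitons violate.

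Large-data global existence in $\hat L^a$ has been proved by splitting the data [VV, HT, BDS], in scaling-subcritical spaces. I know of no previous version of the following theorems.

**Theorem A (rigidity).** Suppose that an almost periodic solution exists. Then $\mu=-1$, and its hull contains a nonzero $f\in H^1$ with
$$\|f'\|_2^2=\frac{\alpha}{2\alpha+2}\|f\|_{2\alpha+2}^{2\alpha+2}.\tag{1}$$
The solution with data $f$ is global, and its orbit is precompact in $H^1\cap X$ modulo spatial translations alone.

**Theorem B.** Let $\mu=-1$.

1. There is a global solution $v$ of finite mass and negative energy, with orbit precompact in $H^1\cap X$ modulo translations, such that
$$\sup_t\ell(v(t))=\limsup_{t\to\pm\infty}\ell(v(t))=E_2.$$
2. The two thresholds differ: $E_1\le(\alpha/2)^{1/(2\alpha)}E_2<E_2$.

**Theorem C.** Let $\mu=1$.

1. The equation is globally well-posed for all data in $X$, and for all data in $\hat L^\alpha$.
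2. $E_2=\infty$. That is, every solution bounded in $X$ scatters.

No symmetry is assumed. I do not treat $d\ge2$, and I do not decide Masaki's conjecture $E_2=\ell(Q)$.

**Method.** We use frequency-truncated interaction Morawetz identities in their one-dimensional form [PV, CGT]. The idea of making them control their own truncation errors for all time is due to Ifrim and Tataru [IT], for cubic equations; see also [IMT]. The main new step, Proposition 2, does this at critical regularity, for a non-algebraic nonlinearity of either sign. We also use Fefferman's $L^4$ orthogonality [F], a rescaling argument from [KTV], and a version of Dodson's smoothing of the frequency scale [D].

## 2. Preliminaries

### Quoted results

**(Q1)** [M, Theorem 1.10 and §2.2]. The equation is locally well-posed in $X$ and in $\hat L^\alpha$. On compact subintervals of the lifespan, solutions depend continuously on the data in $C_tX\cap L^{3\alpha}_{t,x}$. A solution with finite $L^{3\alpha}_{t,x}$ norm on $[0,T_{\max})$ is forward global and scatters, and conversely. Small solutions scatter.

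**(Q2)** [M, Theorem 1.15, Remarks 1.11 and 1.16]. For either sign, if $E_2<\infty$, there is an almost periodic solution with $\sup_t\ell(u(t))=E_2$.

**(Q3)** [HT; M, Proposition 2.4]. If $4<s<\infty$, $\frac1s+\frac1m<\frac12$ and $\frac2s+\frac1m=\frac1a$, then $\|e^{it\partial_x^2}f\|_{L^s_tL^m_x}\lesssim\|f\|_{\hat L^a}$.

**(Q4)** [CK]. An integral operator bounded from $L^q_t$ to $L^s_t$, with $q<s$ and values in Banach spaces, remains bounded after retarded truncation.

Classically, $H^1$ solutions are global and bounded in $H^1$, and they conserve mass, momentum and energy. Call a solution *regular* if its data are Schwartz. It then lies in $C(\mathbb R;H^2\cap X)$. Schwartz functions are dense in $X$, so regular solutions approximate every solution on compact time intervals.

### The two-point function

Set $\kappa=4/\alpha-2\in(0,1)$ and $\delta=(1-\kappa)/100$. The letters $K,L,M$ denote dyadic numbers. A *cell* is an interval $B=[j,j+1)$ with $j\in\mathbb Z$.

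Fix an even $\phi\in C_c^\infty(-1,1)$ such that $\Phi(\omega)=\int\phi(h)e^{ih\omega}dh$ satisfies $\Phi\ge0$, $\Phi(0)=1$, and $\Phi\ge\frac12$ on $[-2,2]$. Fix even functions
$$k\sim\langle z\rangle^{-1-\delta},\qquad \chi\sim\langle z\rangle^{-4},$$
of integral one and with spectrum in $[-1,1]$. They are obtained by convolution with a nonnegative band-limited Schwartz function. Write $k_K(z)=Kk(Kz)$ and $\chi_R(z)=\chi(z/R)$.

For $f\in H^1$ put
$$\rho=|f|^2,\quad \Gamma(x,y)=f(x)\overline{f(y)},\quad\gamma_z(x)=\Gamma(x+z,x),\quad d\nu=|\hat\gamma_z(\omega)|^2\,d\omega\,dz.$$
The differences $\Delta_hF=F(\cdot+h)-F$ and the Littlewood–Paley projections $P_K$ act on $\Gamma$ diagonally, that is, on each $\gamma_z$. Write $\|F\|_k^2=\iint k(x-y)|F(x,y)|^2$.

The measure $\nu$ is unchanged by translating or modulating $f$. By Plancherel, its $\omega$-marginal has density $\int|\hat f(\xi+\omega)|^2|\hat f(\xi)|^2d\xi$. Define
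$$\|f\|_{(M)}^4=\sum_{|\tau|\ge M}|\tau|^{-\kappa}\|\hat f\|^4_{L^2(\tau)},\qquad m_K=K^{-\kappa}\int\Phi(\omega/K)\,d\nu.$$
Both extend continuously to $X$. Since $\nu\{|\omega|\le K\}\sim\sum_{|\tau|=K}\|\hat f\|_{L^2(\tau)}^4$ and $r<4$,
$$\sum_{K\ge M}m_K\sim\int(M+|\omega|)^{-\kappa}d\nu\sim\|f\|_{(M)}^4\le\|f\|_X^4.\tag2$$
Also $\|f\|_{(M)}\to0$ as $M\to\infty$, uniformly on compact subsets of $X$.

Next define
$$d_K=K^{1-\kappa}\!\int k_K(z)\,(\tfrac\omega K)^4\Phi(\tfrac\omega K)\,d\nu,\qquad s_K=K^{1-\kappa}\!\int k_K(z)\min\big(1,(\tfrac\omega K)^4\big)\,d\nu,$$
$$a_K=\int_{K<\rho^{\alpha/2}\le2K}\rho^{3\alpha/2},\qquad \mathcal E_M=\sum_Kw(K/M)(d_K+a_K),$$
where $w(x)=\min(x^{1+\kappa+2\delta},x^{-2\delta})$. Write $\mathcal E=\mathcal E_1$.

With $f_K(x)=K^{-1/\alpha}f(x/K)$, we have $m_K(f)=m_1(f_K)$, $\|f\|_{(K)}=\|f_K\|_{(1)}$ and $d_K(f)=K^2d_1(f_K)$. The quantities $s,a,\mathcal E$ scale like $d$. Applying an estimate *at scale $K$* means applying it to $f_K$, or to the solution $u(t/K^2)_K$.

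Since $k\lesssim K^\delta k_K$ for $K\ge1$,
$$s_K\lesssim\sum_{L\ge K}(K/L)^{1-\kappa-\delta}d_L,\qquad\text{and hence}\qquad\sum_Kw(K/M)s_K\lesssim\mathcal E_M.\tag3$$
The definition of $a_K$ gives
$$\int\min\big(\rho^{\alpha+2+2\delta},\rho^{3\alpha/2-\alpha\delta}\big)\lesssim\mathcal E.\tag4$$
Note that $3\alpha/2-\alpha\delta>2$.

**Lemma 1.** Let $\Sigma=\sum_{K\ge1}K^{\kappa-1}s_K$ and $\Omega=\{\rho>C\|f\|_{(1)}^2\}$, with $C$ large. Then:

- (a) $\|P_K\rho\|_2^2+\|P_K\Gamma\|_k^2\lesssim\langle K\rangle^\delta K^{\kappa-1}s_K$.
- (b) $\int\rho^2\lesssim\|f\|_{(1)}^4+\Sigma$ and $\int_\Omega\rho^2\lesssim\Sigma$.
- (c) $\int_\Omega\rho\,(\chi_R*\rho)\lesssim\int\chi_R(z)\min(1,\omega^4)\,d\nu$ for $R\ge1$.

*Proof.* (a) The kernel $\Delta_h^2\Gamma$ has rank at most three. Its singular value decomposition on $3B\times3B$ gives
$$\|\Delta_h^2\gamma_z\|_{L^1(B)}\le\sqrt3\,\|\Delta_h^2\Gamma\|_{L^2(3B\times3B)}\qquad(|z|\le1).$$
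For such $z$ it follows that
$$\|P_1\gamma_z\|_2^2\lesssim\int_0^1\|P_1\Delta_h^2\gamma_z\|_2^2\,dh\lesssim\int_0^1\sum_B\|\Delta_h^2\gamma_z\|^2_{L^1(B)}dh\lesssim s_1.$$
By scaling, $\|P_K\gamma_z\|_2^2\lesssim K^{\kappa-1}s_K$ for $|z|\le1/K$. For $|z|>1/K$, use $k\lesssim\langle K\rangle^\delta k_K$.

(b) We have $\int_B\rho=\|\Gamma\|_{L^2(B\times B)}$. Split $\Gamma=P_{\le1}\Gamma+P_{>1}\Gamma$, and note that $\|P_{\le1}\Gamma\|_{L^2(\mathbb R^2)}\lesssim\|f\|_{(1)}^2$ and $\|P_{>1}\Gamma\|_k^2\lesssim s_1$. Moreover,
$$|P_{\le1}\rho(x)|\lesssim\sum_B\langle\operatorname{dist}(x,B)\rangle^{-2}\int_B\rho.$$
Together with (a) for $P_{>1}\rho$, this gives $\rho\le g_1+g_2$ with $\|g_1\|_2+\|g_1\|_\infty\lesssim\|f\|_{(1)}^2$ and $\|g_2\|_2^2\lesssim\Sigma$. Both claims follow.

(c) Let $\Gamma_0(x,y)=\int\phi(h)f(x+h)\overline{f(y+h)}\,dh$. For fixed $x$, this is the convolution of $\bar f$ with a kernel supported in $[-1,1]$ whose Fourier transform is $O(\|f\|_{(1)})$. Estimating cell by cell,
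$$\int\chi_R(x-y)|\Gamma_0(x,y)|^2dy\lesssim\|f\|_{(1)}^2(\chi_R*\rho)(x).$$
For $x\in\Omega$ the left side is therefore at most $\frac14\rho\,(\chi_R*\rho)$. So the left side of (c) is at most
$$4\iint\chi_R(x-y)|\Gamma-\Gamma_0|^2=4\int\chi_R|1-\Phi|^2d\nu.\qquad∎$$

By (b) at scale $K$, if $\|f\|_{(K)}$ is small then
$$a_K\lesssim\sum_{L\ge K}(K/L)^{1-\kappa}s_L.\tag5$$
Without smallness, (b) at scale $K/C$ gives (5) with the sum over $L\ge K/C$ and constants depending on $\|f\|_X$.

## 3. The commutator estimate

We consider either $n=0$ and $A\equiv1$, or $n\in\{1,3\}$ and a real weight $A(t,z)$ that is odd in $z$. We assume that $A$ has $z$-spectrum in $[-1,1]$, is Lipschitz in $t$, and satisfies
$$|A|,|\partial_tA|\le1,\qquad 0\le A'(z+a)\lesssim A'(z)\quad(|a|\le1).$$
Put $b(\omega)=\omega^n\Phi(\omega)$, $\beta=(i\partial)^n\phi$, and
$$\mathcal Q=\int A(z)b(\omega)\,d\nu=\iiint\beta(h)A(x-y)\gamma_h(x)\overline{\gamma_h(y)}\,dx\,dy\,dh.$$

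A regular solution satisfies
$$\partial_t\gamma_h=i\partial_x(2\partial_h-\partial_x)\gamma_h-i\mu(\Delta_h\rho^\alpha)\gamma_h.$$
Integrate by parts in $x$, $y$ and $h$. The terms containing $A''$ cancel, and the linear part replaces $(\beta,A)$ by $(2i\beta',A')$. Thus
$$\frac{d\mathcal Q}{dt}=\int(\partial_tA+2\omega A')\,b\,d\nu+\mathcal R[\rho^\alpha],\tag6$$
where
$$\mathcal R[V]=2\mu\operatorname{Im}\int\beta(h)R_h[V]\,dh,\qquad R_h[V]=\int(\Delta_hV)\gamma_h\overline{C_h}\,dx,\qquad C_h=A*\gamma_h.$$
For dyadic $\lambda_0\le1$, define the truncated pressure term
$$\mathcal P=\frac\alpha{\alpha+1}\int\min(\rho,\lambda_0)^{\alpha+1}(A'*\rho)\,dx.$$

**Proposition 2.** Given $\eta>0$, choose $\lambda_0$ sufficiently small, and then $\varepsilon$ sufficiently small. Let $u$ be regular, and let $J$ be a compact interval with $|J|\ge1$ and $\sup_J\|u\|_{(1)}\le\varepsilon$. Then $\mathcal R[\rho^\alpha]=\mathcal R_0+\mathcal R_1$ on $J$, where
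$$|\mathcal R_0|\le C\mathcal P,\qquad\int_J|\mathcal R_1|\le\eta\int_J\mathcal E,$$
and $C$ is independent of $\eta$ and $\lambda_0$. If $A'=k$, one may take $\mathcal R_0=2\mu b'(0)\mathcal P$.

In particular, $\mathcal R_0=0$ when $n=0$, and also when $n=3$ and $A'=k$.

### 3.1 A trilinear operator

Let $\Box_j$ be a smooth partition of unity in frequency by integer translates, with symbols supported in $[j-1,j+1]$. Put
$$\|f\|_{Y^s}=\big\|\|\Box_jf\|_2\big\|_{\ell^s},\qquad f_j^*=(\langle\cdot\rangle^{-2}*|\Box_jf|^2)^{1/2}.$$
Then $\|f\|_{Y^4}\lesssim\|f\|_{(1)}$.

For $\varphi\in L^2[-1,1]$ let $m(\xi)=\int\bar\varphi(h)e^{ih\xi}dh$. Since $A$ is bounded and has spectrum in $[-1,1]$,
$$\Big|\int\varphi(h)\overline{A*(g_1(\cdot+h)\bar g_2)(x)}\,dh\Big|\lesssim\sum_{|l-l'|\le3}\ \sup_{|\xi-l|\le1}|m(\xi)|\,\|\Box_lg_1\|_2\|\Box_{l'}g_2\|_2.\tag7$$
The suprema have $\ell^2_l$ norm $O(\|\varphi\|_2)$. Hence $\|C_h(x)\|_{L^2_h[-1,1]}\lesssim\|f\|_{Y^4}^2$. The same bound holds for $\partial_xC_h=A'*\gamma_h$. By Sobolev embedding,
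$$\int_0^1\sup_{3B}|C_h|\,dh\lesssim\|f\|_{(1)}^2\quad\text{for every cell }B.\tag8$$

Define
$$\mathsf T(f,g_1,g_2)(x)=\int\beta(h)f(x+h)\overline{A*(g_1(\cdot+h)\bar g_2)(x)}\,dh.$$
Take $\varphi(h)=\beta(h)\Box_jf(x+h)$ in (7). Two integrations by parts give $|m(\xi)|\lesssim\langle\xi-j\rangle^{-2}f_j^*(x)$. Therefore
$$|\mathsf T(\Box_jf,g_1,g_2)|\lesssim c_jf_j^*,\qquad c_j=\sum_{|l-l'|\le3}\langle j-l\rangle^{-2}\|\Box_lg_1\|_2\|\Box_{l'}g_2\|_2.\tag9$$
Here $\|c\|_{\ell^2}\lesssim\|g_1\|_{Y^4}\|g_2\|_{Y^4}$, and $\mathsf T(\Box_jf,g_1,g_2)$ has spectrum in $[j-2,j+2]$. Thus $\mathsf T$ maps $(Y^4)^3$ to $Y^{4/3}$.

These bounds use only that $\beta\in C_c^\infty(-1,1)$ and that $A$ is bounded with spectrum in $[-1,1]$. For free solutions as inputs, pairing with a fourth free solution and computing as in (6) gives
$$(\partial_t-i\partial_x^2)\mathsf T_{\beta,A}=\mathsf T_{2i\beta',A'}+\mathsf T_{\beta,\partial_tA}.\tag{10}$$

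### 3.2 Small amplitudes

Let $V^{lo}=\min(\rho,\lambda_0)^\alpha$ and $\|f\|_{(1)}\le1$. We prove the fixed-time bounds
$$\int_0^1|R_h[V^{lo}]|\,dh\lesssim\mathcal P+\lambda_0^{1/4}\mathcal E,\qquad \int_0^1|R_h[V^{lo}]+h\mathcal P|\,dh\lesssim\lambda_0^{1/4}\mathcal E\ \ \text{ if }A'=k.\tag{11}$$
Since $R_{-h}=-\overline{R_h}$ and $\int h\beta=-ib'(0)$, these give Proposition 2 for $\mathcal R[V^{lo}]$.

For dyadic $\lambda<\lambda_0$ put
$$V_\lambda=\int_0^\rho\alpha s^{\alpha-1}1_{[\lambda,2\lambda]}(s)\,ds,\qquad\Pi_\lambda=\int_0^\rho\alpha s^{\alpha}1_{[\lambda,2\lambda]}(s)\,ds.$$
These sum to $V^{lo}$ and $\frac\alpha{\alpha+1}\min(\rho,\lambda_0)^{\alpha+1}$ respectively. It suffices to treat each level with error $O(\lambda^{1/4}\mathcal E)$.

**Step 1: oscillation.** Set
$$e_h(x)=|\Delta_h\rho(x)|^2+\int k(x-y)|\Delta_h\Gamma(x,y)|^2dy.$$
Call a cell $B$ *active* if $|P_{\le1}\rho|>\lambda/2$ somewhere on $3B$. Put
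$$O_B=\sup_{0<h\le1}\int_{3B}e_h\quad\text{if $B$ is active},\qquad O_B=\int_{3B}|P_{>1}\rho|^2\quad\text{otherwise}.$$
Let $\mathsf M$ be the maximal operator and $U=\{\mathsf{MM}\rho>c\lambda\}$. For small $c$, the set $U$ contains $\{\rho>\lambda\}$, and it contains $7B$ for every active $B$. We claim that, for $|a|\le1$,
$$\lambda^2|U|+\int_U(\mathsf{MM}\rho)^2\lesssim\lambda^{-\alpha-2\delta}\mathcal E,\qquad\sum_BO_B+\int_U|k*\Delta_a\rho|^2\lesssim\lambda^{-2\delta}\mathcal E.\tag{12}$$
By the maximal theorem, the first expression is $O(\int_{\rho>c\lambda/2}\rho^2)$, so (4) applies.

For the second, write $\Delta_hF=\Delta_{h'}F+(\Delta_{h-h'}F)(\cdot+h')$ and average in $h'\in(0,1)$. This gives $O_B\lesssim\int_0^1\int_{7B}e_h\,dx\,dh$ for active $B$. Now split $\Gamma$ and $\rho$ at a frequency $L\sim\lambda^{\alpha/2}$. By Lemma 1(a) and (3), the high frequencies, and also the inactive cells, contribute at most
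$$C\sum_{K>L}\min(1,K^2)\langle K\rangle^\delta K^{\kappa-1}s_K\lesssim L^{-2\delta}\mathcal E\lesssim\lambda^{-2\delta}\mathcal E.$$
For the low frequencies, $|\Delta_hP_{\le L}\Gamma(x,y)|^2\lesssim L^2\,\mathsf M\rho(x)\mathsf M\rho(y)$. They contribute $O(\lambda^\alpha\int_U(\mathsf{MM}\rho)^2)$. This proves (12).

**Step 2: freezing the phase.** Call $B$ *good* if it is active, $\int_B\rho\ge\lambda/2$, and $O_B\le\lambda^2/16$. Call it *bad* otherwise. Every bad cell satisfies
$$|3B\cap\{\rho>\lambda\}|\lesssim\lambda^{-2}O_B.\tag{13}$$
This is trivial if $O_B>\lambda^2/16$. Otherwise it follows from Chebyshev's inequality, using $\|\rho-\int_B\rho\|_{L^2(3B)}^2\lesssim O_B$ for active cells.

There are finitely many good cells. Cut each maximal run of them into *blocks* $I$ of length $\lambda^{-2}$, with at most one shorter block per run. None of these choices depends on $h$.

Fix $0<h\le1$ and write $\gamma_h=|\gamma_h|\Theta$ with $|\Theta|=1$. Since $|\gamma_h|\ge\rho-|\Delta_h\rho|$, we have $\int_I|\gamma_h|\ge\lambda|I|/4$. Put $\Theta_I=\int_I\gamma_h\big/\int_I|\gamma_h|$. The identity
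$$\Gamma(x+h,y+h)\overline{\Gamma(x,y)}=\gamma_h(x)\overline{\gamma_h(y)}\tag{14}$$
implies
$$|\Delta_h\Gamma(x,y)|^2\ge|\gamma_h(x)||\gamma_h(y)||\Theta(x)-\Theta(y)|^2.$$
Also $|I|^{-1}\lesssim\lambda^{-2\delta}k(x-y)$ on $I\times I$. Jensen's inequality therefore gives $|\gamma_h||\Theta-\Theta_I|^2\lesssim\lambda^{-1-2\delta}e_h$ on $I$.

On $S_h=\{\max(\rho,\rho(\cdot+h))>\lambda\}$, either $|\gamma_h|\ge\lambda/2$ or $|\Delta_h\rho|\ge\lambda/2$. In both cases,
$$|\Theta-\Theta_I|\lesssim\lambda^{-1-\delta}e_h^{1/2}\quad\text{on }I\cap S_h.\tag{15}$$

**Step 3: summation by parts.** We modify $R_h[V_\lambda]=\int(\Delta_hV_\lambda)|\gamma_h|\Theta\overline{C_h}$ in four stages. Each error is at most $\sum_B\epsilon_B\sup_{3B}|C_h|$, with $\epsilon_B$ independent of $h$. By (8), it suffices to bound $\sum_B\epsilon_B$.

1. Replace $(\Delta_hV_\lambda)|\gamma_h|$ by $\Delta_h\Pi_\lambda$. As $|\gamma_h|$ lies between $\rho$ and $\rho(\cdot+h)$, the difference is $O(\lambda^{\alpha-1}|\Delta_h\rho|^21_{S_h})$. So $\epsilon_B\lesssim\lambda^{\alpha-1}O_B$. For inactive $B$ we use that $\rho\le2|P_{>1}\rho|$ on $3B\cap\{\rho>\lambda\}$.
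2. Discard the bad cells. By (13), $\epsilon_B\lesssim\lambda^{\alpha-1}O_B$.
3. Replace $\Theta$ by $\Theta_I$ on each block. By (15) and $|\Delta_h\Pi_\lambda|\lesssim\lambda^\alpha|\Delta_h\rho|1_{S_h}$, we get $\epsilon_B\lesssim\lambda^{\alpha-1-\delta}O_B$.
4. Replace $\int_I(\Delta_h\Pi_\lambda)\overline{C_h}$ by $-\int_I\Pi_\lambda\bar Z$, where $Z=C_h-C_h(\cdot-h)$. The boundary terms are $\pm\int_x^{x+h}\Pi_\lambda\overline{C_h(\cdot-h)}$ at the endpoints $x$ of $I$. An endpoint of a bad cell $B$ costs $O(\lambda^{\alpha-1}O_B)$, by (13). There are $O(\lambda^2|U|)$ other endpoints, each costing $O(\lambda^{\alpha+1})$.

By (12) and $\alpha-1-3\delta>\frac14$,
$$\int_0^1\Big|R_h[V_\lambda]+\sum_I\Theta_I\int_I\Pi_\lambda\bar Z\Big|\,dh\lesssim\lambda^{1/4}\mathcal E.$$
Since $Z=(A-A(\cdot-h))*\gamma_h$, we have $|Z|\lesssim A'*\rho$. This proves the first bound in (11).

**Step 4: the case $A'=k$.** We estimate $\Xi=h\,k*\rho-\sum_I1_I\Theta_I\bar Z$ on $\{\rho>\lambda\}$. On bad cells, $|\Xi|\lesssim\mathsf M\rho$.

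On a block, put $\Theta'=\gamma_h/\rho$. Then $|\Theta'-\Theta|\le|\Delta_h\rho|/\lambda$, and (14) gives
$$|\Theta'(x)\overline{\gamma_h(y)}-\rho(y)|\le\lambda^{-1/2}|\Delta_h\Gamma(x,y)||f(y)|.$$
Using (15), Cauchy–Schwarz and $\mathsf M\rho\ge\lambda$, we obtain
$$|\Xi|\lesssim\lambda^{-1-\delta}e_h^{1/2}\,\mathsf M\rho+\int_0^1|k*\Delta_{-a}\rho|\,da.$$
Now (12), (13) and Cauchy–Schwarz give $\int_{\rho>\lambda}|\Xi|\lesssim\lambda^{-1-\alpha/2-3\delta}\mathcal E$. Hence $\int\Pi_\lambda|\Xi|\lesssim\lambda^{1/4}\mathcal E$, and (11) is proved.

### 3.3 Large amplitudes

Constants may now depend on $\lambda_0$. By covering $J$ with overlap at most two, we may assume $|J|=1$. Put
$$V^{hi}=\rho^\alpha-V^{lo},\qquad F^{hi}=V^{hi}u,\qquad F^{lo}=V^{lo}u.$$
Change variables using $\beta(-h)=\overline{\beta(h)}$ and $\overline{C_h(x-h)}=C_{-h}(x)$. This gives
$$|\mathcal R[V^{hi}]|\le4\int|F^{hi}||\mathsf T(u,u,u)|\,dx.\tag{16}$$

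Let $q=(3-2\delta)\alpha/(2\alpha+1)$. The choice of $\delta$ gives $\frac{12}{11}<q<\frac65$, so $6<q'<12$.

Consider a subinterval $J'\subset J$ with $\sigma=\int_{J'}\mathcal E\le1$. Space-time norms below are over $J'\times\mathbb R$. By (4),
$$\|F^{hi}\|_1+\|F^{hi}\|_q^q+\|F^{lo}\|_2^2\lesssim\sigma.\tag{17}$$
Let $u^0$ be the free solution agreeing with $u$ at the left endpoint of $J'$, and let $W=\mathsf T(u^0,u^0,u^0)$. We claim that
$$\|W\|_{q'}\lesssim\varepsilon^3,\qquad\|\mathsf T(u,u,u)-W\|_{q'}+\|u-u^0\|_4\lesssim\sigma^{1/2}.\tag{18}$$

Put $a=q'/3\in(2,4)$, so that $Y^{4/3}\subset\hat L^a$ and $\hat L^{a'}\subset Y^4$. By (10) and (Q3), $\mathsf T$ maps three free solutions with data in $Y^4$ into $L^{q'}$. This is the first bound.

By the dual of (Q3), $F\mapsto\int_{J'}e^{-it\partial_x^2}F\,dt$ maps $L^q$ to $\hat L^{a'}$. It also maps $L^2_{t,x}$ to $L^2\subset Y^4$. Applying (Q4) in each slot successively, we may therefore replace the free inputs of $\mathsf T$ by Duhamel integrals of $F^{hi}$ and $F^{lo}$. With (17), this bounds $\mathsf T(u,u,u)-W$.

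Finally, (Q3) with $m=4$ applies to data in $\hat L^{a'}$ and in $L^2$, with time exponents greater than $4$. Together with (Q4), it bounds $\|u-u^0\|_4$. This proves (18).

Let $\sigma_0$ be a small number.

**Case 1: $\int_J\mathcal E\ge\sigma_0$.** Split $J$ into intervals with $\sigma_0/2\le\sigma\le\sigma_0$. On each of them, (16)–(18) give
$$\int_{J'}|\mathcal R[V^{hi}]|\lesssim\big(\varepsilon^3\sigma_0^{-1/q'}+\sigma_0^{1/2-1/q'}\big)\sigma.$$
This suffices if $\sigma_0$, and then $\varepsilon$, are small.

**Case 2: $\sigma=\int_J\mathcal E<\sigma_0$.** Take $J'=J$. It suffices to prove that, for some $c>0$,
$$|W|\le C\varepsilon+W^\sharp,\qquad\|W^\sharp\|_{q'}\lesssim\varepsilon^c\sigma^{1/q'}.\tag{19}$$
Indeed, (16)–(19) bound $\int_J|\mathcal R[V^{hi}]|$ by $C(\varepsilon+\varepsilon^c+\sigma_0^{1/2-1/q'})\sigma$.

Write $u_j^*=(u^0)_j^*$. We first show that
$$\sum_{|j-l|\ge10}\|u_j^*u_l^*\|_2^2\lesssim\int_J\|P_{>1}\Gamma_{u^0}\|_k^2\,dt\lesssim\sigma.\tag{20}$$
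For $|j-l|\ge10$, the product $\Box_ju^0(x)\overline{\Box_lu^0(y)}$ is a unit-frequency piece of $P_{>1}\Gamma_{u^0}$ in $\mathbb R^2$. By Parseval, the sum of the squared moduli of these pieces is bounded pointwise by a rapidly decaying average of $|P_{>1}\Gamma_{u^0}|^2$. Since $\langle\cdot\rangle^{-2}*\langle\cdot\rangle^{-2}\lesssim k$, the first inequality follows.

For the second, use $\|P_{>1}\Gamma_u\|_k^2\lesssim\mathcal E$ and
$$\int_J\|\Gamma_u-\Gamma_{u^0}\|_k^2\lesssim\|u-u^0\|_4^2\big(\|u\|_4+\|u-u^0\|_4\big)^2\lesssim\sigma.$$
Here $\|u\|_4\lesssim1$ by Lemma 1(b).

Put $W_j=\mathsf T(\Box_ju^0,u^0,u^0)$. By (9), its proof, and (10),
$$|W_j|+|(\partial_x-ij)W_j|+|(\partial_t-i\partial_x^2)W_j|\lesssim c_ju_j^*.\tag{21}$$
The $c_j$ are independent of time, $\|c\|_{\ell^2}\lesssim\varepsilon^2$, and $u_j^*\lesssim c_j^{1/2}$.

For dyadic $\theta\lesssim\varepsilon^2$, let $\Lambda$ be the set of $j$ in a fixed residue class modulo $10$ with $\theta/2<c_j\le\theta$. Then $\#\Lambda\lesssim\theta^{-2}$ and $|W_j|\lesssim\theta^{3/2}$ for $j\in\Lambda$. Consequently
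$$\Big|\sum_{j\in\Lambda}W_j\Big|^2=O(\theta)+S,\qquad S=\sum_{j\ne l\in\Lambda}W_j\overline{W_l},\qquad\|S\|_\infty\lesssim\theta^{-1}.$$
We claim that $\|S\|_2^2\lesssim\theta^4\sigma$.

The function $g_{jl}=W_j\overline{W_l}$ has spectrum in $j-l+[-4,4]$. So distinct values of $v=j-l$ give orthogonal terms. By (21),
$$(\partial_t+(j+l)\partial_x)g_{jl}=\partial_xr_1+r_2,\qquad|g_{jl}|+|r_1|+|r_2|\lesssim\theta^2u_j^*u_l^*.$$
Fix $v$ and a spatial frequency $\omega$ with $|\omega-v|\le4$. The numbers $\tau_j=(j+l)\omega$ are then separated by at least $|v|$. For such numbers,
$$\Big\|\sum_je^{-i\tau_jt}G_j\Big\|_{L^2(J)}^2\lesssim\sum_j\big(\|G_j\|_{L^2(J)}^2+v^{-2}\|G_j'\|_{L^2(J)}^2\big).$$
To see this, extend each $G_j$ to $\mathbb R$ by reflection and a cutoff. Then use Plancherel, Cauchy–Schwarz and $\sum_j\langle(\tau+\tau_j)/v\rangle^{-2}\lesssim1$.

Apply this inequality to $G_j=e^{i\tau_jt}\hat g_{jl}(t,\omega)$, integrate in $\omega$, and sum in $v$. With (20), this proves the claim.

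It follows that $\||S|^{1/2}\|_{q'}^{q'}\lesssim\theta^{6-q'/2}\sigma$. Since $q'<12$, summing over $\theta$ and the residue classes gives (19). Proposition 2 is proved. ∎

### 3.4 Two instances

Let $A_*(z)=\int_0^zk$, and let $\mathcal Q_K$ be the functional with $n=3$ and $A=A_*$ at scale $K$. Then
$$|\mathcal Q_K|\lesssim\sum_{L\ge K}(K/L)m_L,\tag{22}$$
and the same bound holds for $n=1$. If $|J|\ge K^{-2}$ and $\sup_J\|u\|_{(K)}\le\varepsilon$, Proposition 2 gives
$$\int_J|\partial_tm_K|\le\eta\int_J\mathcal E_K,\qquad\int_J|\partial_t\mathcal Q_K-2d_K|\le\eta\int_J\mathcal E_K.\tag{23}$$

## 4. Proof of Theorem C(1)

Let $\mu=1$. Let $u$ be regular, with $\|u(t)\|_{(1)}\le\varepsilon$ on $[0,T]$, where $T\ge1$ and $\varepsilon^2\ll\lambda_0$. With $A=A_*$, put
$$\mathcal Y=\sum_{K\ge1}d_K+\int k(z)\,\omega^2\Phi(\omega)\,d\nu+\mathcal P.$$
We claim that $\sum_{M\ge1}\mathcal E_M\le C\mathcal Y$, with $C$ independent of $\eta$ and $\lambda_0$.

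First, $\sum_{K\ge1}(s_K+a_K)\lesssim\mathcal Y$ by (3) and (5). Next, $k_K\lesssim K^{-\delta}k$ for $K<1$, so
$$\sum_{K<1}w(K)d_K\lesssim\int k\min(1,\omega^2)\,d\nu\lesssim\mathcal Y.$$
Finally, $\sum_{K<1}w(K)a_K\lesssim\int_{\rho\le1}\rho^{\alpha+2}$. The region $\rho>\lambda_0$ is controlled by Lemma 1(b). Elsewhere, either $\rho\le2|P_{>1}\rho|$ or $\rho\le2|P_{\le1}\rho|\lesssim k*\rho$. These two regions are controlled by Lemma 1(a) and by $\mathcal P$ respectively. This proves the claim.

Let $\mathfrak m=\sum_{K\ge1}m_K$. Sum (23) over $K\ge1$, and add (6) for $n=1$ and $A=A_*$, whose pressure term is $+2\mathcal P$. Using (22), we get
$$\int_0^T\mathcal Y\le C\big(\mathfrak m(0)+\mathfrak m(T)\big)+C\eta\int_0^T\mathcal Y,\qquad\mathfrak m(T)\le\mathfrak m(0)+C\eta\int_0^T\mathcal Y.$$
All terms are finite because $u$ is regular. For small $\eta$ we conclude that
$$\|u(T)\|_{(1)}^4+\int_0^T\mathcal Y\lesssim\|u(0)\|_{(1)}^4.$$
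By continuity, this holds for every $T\ge1$ whenever $\sup_{[0,1]}\|u\|_{(1)}\le c\varepsilon$ with $c$ small. Lemma 1(b) then gives
$$\int_0^T\!\!\int|u|^{3\alpha}\le\int_0^T\Big(\int\rho^2+\sum_{K\ge1}a_K\Big)\lesssim T.\tag{24}$$

Now let $u$ be any solution in $X$. After a dyadic rescaling, it exists on $[0,1]$ and satisfies $\sup_{[0,1]}\|u\|_{(1)}<c\varepsilon$. Its regular approximations satisfy (24). Hence the $L^{3\alpha}_{t,x}$ norm of $u$ cannot diverge in finite time, and $T_{\max}=\infty$ by (Q1).

Negative times follow by conjugation. Data in $\hat L^\alpha\subset X$ obey the same blow-up criterion. ∎

## 5. Every hull contains an $H^1$ function

Let $\mu=\pm1$, and let $\mathcal H$ be the hull of an almost periodic solution.

### 5.1 Normalization

By density, the following statements hold uniformly for $\psi$ in a compact subset of $X$.

- If $|\log N|+|\xi|\to\infty$, then $\widehat{g\psi}\to0$ in $L^2_{loc}$.
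- If these parameters stay bounded and $|x_0|\to\infty$, then $g\psi\to0$ in distributions.

Hence, if $g_n\psi_n$ has a nonzero limit, the parameters of $g_n$ are bounded. Small-data scattering gives $\inf_{\mathcal H}\ell>0$. It follows that $\mathcal H=G\mathcal K$ for a compact $\mathcal K\subset\mathcal H$. By (Q1) and the symmetries, $\mathcal H$ is invariant under the flow.

For a solution $v$ in $\mathcal H$, write $v(t)=g(t)\psi(t)$ with $\psi(t)\in\mathcal K$, and let $N_0(t)=N(g(t))$. Solutions with data in $\mathcal K$ exist on a common interval $[-c,c]$, and their values there form a compact set. By the previous paragraph and scaling, $v$ exists on $|t'-t|\le cN_0(t)^{-2}$, and $N_0(t')\sim N_0(t)$ there.

We may assume that $v$ is forward global with $N_0$ bounded on $[0,\infty)$. Indeed, suppose that $N_0$ is unbounded on $[0,T_{\max})$. Choose $t_n$ with $N_0(t_n)\to\infty$ and $N_0(t_n)\ge\frac12\sup_{[0,t_n]}N_0$. Then $t_nN_0(t_n)^2\to\infty$. A limit point of $\psi(t_n)$ generates a solution with $N_0\le2$ at negative times, which is therefore backward global. Reverse time, replacing $\mathcal H$ by its complex conjugate.

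Interpolating $N_0$ and dividing by a constant, we obtain $N(t)\sim N_0(t)$ with
$$N\le1,\qquad|N'|\lesssim N^3\qquad(t\ge0).$$

From now on, constants may depend on $\mathcal H$. Choose small parameters in the order $\eta,\lambda_0,\varepsilon$. Then choose $K_1$ large, so that $\|v(t)\|_{(K)}\le\varepsilon/2$ for $K\ge K_1N(t)$.

Given $T\ge1$, let $u$ be any regular solution within $\varepsilon/2$ of $v$ in $C([0,T];X)$. Then, on $[0,T]$,
$$\|u(t)\|_X\lesssim1,\qquad\|u(t)\|_{(K)}\le\varepsilon\quad\text{for }K\ge K_1N(t).\tag{25}$$
The quantities below are evaluated on $u$, with constants independent of $T$ and of the approximation.

### 5.2 A long-time estimate

Put $p=1+\kappa+\delta$, $\tilde w(x)=\min(x^p,x^{-\delta})$, and
$$\tilde d_M=\sum_K\tilde w(K/M)d_K,\qquad\tilde m_M=\sum_K\tilde w(K/M)m_K,\qquad\mathcal N(T)=\int_0^TN^{3+\kappa}dt.$$
We have $\tilde w(K/M)\le\tilde w(L/M)/\tilde w(L/K)$ and $\sum_Kw(K)/\tilde w(K)<\infty$. Hence (3) and the large-data form of (5) give
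$$\sum_K\tilde w(K/M)\mathcal E_K\lesssim\tilde d_M.\tag{26}$$

**Lemma 3.** For every $M$,
$$\int_0^T\tilde d_M\le C\big(\tilde m_M(0)+\tilde m_M(T)\big)+C_\eta M^{-p}\big(1+\mathcal N(T)\big),\tag{27}$$
with $C$ independent of $\eta$. Moreover, $\mathcal N(\infty)=\infty$.

*Proof.* We have $d_K\lesssim K^{1-\kappa}\|\rho\|_2^2$. Lemma 1(b) at a large multiple of $K$, together with (3), gives
$$d_K\le C_\eta K^2+\eta\mathcal E_K.\tag{28}$$

Let $\zeta_K(t)=\zeta(K/(K_1N(t)))$, where $\zeta$ is a smooth cutoff equal to $0$ on $(0,2]$ and to $1$ on $[4,\infty)$. Then $|\zeta_K'|\lesssim N^21_{K\le4K_1N}$.

Suppose $K^2T\ge1$. Since $|(N^{-2})'|\lesssim1$ and $K_1$ is large, we have $K\ge K_1N$ on the $K^{-2}$-neighbourhood of $\operatorname{supp}\zeta_K\cap[0,T]$. Apply (23) on the components of this neighbourhood in $[0,T]$, and integrate $\zeta_K\partial_t\mathcal Q_K$ by parts. Use (28) for $(1-\zeta_K)d_K$. If $K^2T<1$, use only (28). In both cases,
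$$\int_0^Td_K\le|\mathcal Q_K(0)|+|\mathcal Q_K(T)|+C\eta\int_0^T\mathcal E_K+C_\eta\Big(1_{K\le1}+\int_0^TN^21_{K\le4K_1N}\Big).$$
Multiply by $\tilde w(K/M)$ and sum, using (22), (26) and $N^{2+p}\le N^{3+\kappa}$. The term $C\eta\int\tilde d_M$ is finite and can be absorbed. This proves (27).

Next, apply the first estimate in (23) for $K\ge K_1$, and use $m_K\lesssim1$ for $K<K_1$. This gives
$$\tilde m_M(0)\le\tilde m_M(T)+C\eta\int_0^T\tilde d_M+C_\eta M^{-p}.$$
Insert (27), take $\eta$ small, and let $u\to v$. We obtain
$$\tilde m_M(v(0))\lesssim\tilde m_M(v(T))+M^{-p}\big(1+\mathcal N(T)\big).$$

Suppose $\mathcal N(\infty)<\infty$. Then $N(T_n)\to0$ along some sequence $T_n\to\infty$. By compactness each $m_K(v(T_n))\to0$, so $\tilde m_M(v(T_n))\to0$ by dominated convergence. Hence
$$\|\hat v(0)\|_{L^2[-M,M]}^4\lesssim M^\kappa\,\tilde m_M(v(0))\lesssim M^{-1-\delta}$$
for all $M$. This forces $v(0)=0$, a contradiction. ∎

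### 5.3 A virial estimate at large radius

Fix $R_0\ge1$ and a large number $H$. Regard $N$ as a function of $s=\int_0^tN^2\in[0,\infty)$, extended by $N(0)$ for $s<0$. Then $\log N$ is Lipschitz in $s$. Define
$$\tilde N(s)=\max_{I\ni s,\ |I|=H}\ \min_IN,$$
where $I$ runs over closed intervals. Then $e^{-CH}N\le\tilde N\le N$, and $\log\tilde N$ has the same Lipschitz bound as $\log N$.

The function $\tilde N$ is locally constant on $\{\tilde N<N\}$. Indeed, near such a point an optimal interval can be extended to reach any nearby point without lowering its minimum.

The superlevel sets of $\tilde N$ are unions of intervals of $s$-length at least $H$. The coarea formula therefore gives
$$\int_0^T|(\tilde N^{1+\kappa})'|\,dt\le2+\frac2H\int_0^T\tilde NN^{2+\kappa}dt.\tag{29}$$

Let $R(t)=R_0/\tilde N(t)$, $A(t,z)=\int_0^{z/R(t)}\chi$, and $M\ge2K_1$. Put
$$\Psi(\omega)=\sum_{K\ge M}(M/K)^2\Phi(\omega/K)\sim\langle\omega/M\rangle^{-2},$$
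$$\mathcal V=\int A\,\omega\Psi\,d\nu,\qquad D=\int\chi_R\,\omega^2\Psi\,d\nu,\qquad y=D/N^{2+\kappa}.$$
By (2), $|\mathcal V|\lesssim M^{1+\kappa}$.

Apply (6) and Proposition 2 with $n=1$ at every scale $K\ge M$. The rescaled weights satisfy the hypotheses of Section 3 uniformly. To sum the pressure terms, use
$$\sum_{K\ge M}(M/K)^2\min(\rho,\lambda_0K^{2/\alpha})^{\alpha+1}\lesssim\rho\min(\rho^\alpha,\lambda_0^\alpha M^2).$$
We obtain
$$\mathcal V'\ge\frac{2D}R-\frac CR\int\min(\rho^\alpha,\lambda_0^\alpha M^2)\,\rho\,(\chi_R*\rho)-\int|\partial_tA||\omega|\Psi\,d\nu-\mathrm{Err},\tag{30}$$
with $C$ independent of $\lambda_0$. By (26) and (27),
$$\int_0^T\mathrm{Err}\lesssim M^{1+\kappa}\int_0^T\tilde d_M\lesssim M^{1+\kappa}+M^{-\delta}\mathcal N(T).\tag{31}$$

*The pressure term.* Let $L$ be the least dyadic number with $L\ge K_1N(t)$. Then
$$\min(\rho^\alpha,\lambda_0^\alpha M^2)\lesssim\lambda_0^\alpha\Big(L^2+\sum_{L\le K\le M}K^21_{\rho>\lambda_0K^{2/\alpha}}\Big).$$
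By (25) and $\varepsilon^2\ll\lambda_0$, Lemma 1(c) applies at each scale in this sum. Moreover,
$$\sum_{K\le M}K^2\min\big(1,(\omega/K)^4\big)\lesssim\omega^2\Psi,\qquad L^2\int\chi_R\,d\nu\lesssim D+L^{2+\kappa}\|u\|_X^4.$$
For small $\lambda_0$, the second term in (30) is thus at most $(D+C_1N^{2+\kappa})/R$ in absolute value. The constant $C_1\ge1$ is independent of $R_0$, $H$, $M$ and $T$.

*The term containing $\partial_tA$.* We have $|\partial_tA|\lesssim(|\tilde N'|/\tilde N)\chi_R^{2/3}$. By (2) and Hölder's inequality,
$$\int\chi_R^{2/3}|\omega|\Psi\,d\nu\lesssim N^{1+\kappa}+D^{2/3}\Big(\int_{|\omega|>N}\frac{d\nu}{|\omega|}\Big)^{1/3}\lesssim N^{1+\kappa}(1+y^{2/3}).$$
Where $\tilde N'\ne0$, we have $\tilde N=N$ and $|\tilde N'|\lesssim N^3$. By Young's inequality, the third term in (30) is at most
$$\frac D{4R}+C_{R_0}|(\tilde N^{1+\kappa})'|$$
in absolute value, with $C_{R_0}$ independent of $H$.

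Suppose that $y\ge4C_1$ throughout $[0,T]$. Integrating (30) and using (29) and (31), we find
$$\Big(\frac{2C_1}{R_0}-\frac{2C_{R_0}}H\Big)\int_0^T\tilde NN^{2+\kappa}\le2C_{R_0}+CM^{1+\kappa}+CM^{-\delta}\mathcal N(T).$$
Choose $H$ so large that the left side is at least $R_0^{-1}e^{-CH}\mathcal N(T)$. Then choose $M\ge R_0$ so large that the last term is at most half of this. Finally, choose $T$ large. Since $\mathcal N(\infty)=\infty$, we reach a contradiction.

Thus $y(t)<4C_1$ for some $t\in[0,T]$.

### 5.4 Passage to the limit

Carry this out with $R_0=n\to\infty$, and with regular solutions $u_n$ within $1/n$ of $v$. Call the resulting times $t_n$. Along a subsequence, $f_n=g(t_n)^{-1}u_n(t_n)$ converges in $X$ to some $f\in\mathcal K$. By scaling,
$$\int\chi_{R_n}(z)\min(\omega^2,M_n^2)\,d\nu_{f_n}\lesssim1,\qquad R_n,M_n\to\infty.$$
Thus $M_n\Delta_{1/M_n}\Gamma_{f_n}$ is bounded in $L^2(|x-y|\le R_n)$. It converges in distributions to $(\partial_x+\partial_y)\Gamma_f$, which therefore lies in $L^2(\mathbb R^2)$. In other words,
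$$\iint|\xi-\xi'|^2|\hat f(\xi)|^2|\hat f(\xi')|^2\,d\xi\,d\xi'<\infty.$$
Since $\hat f\in L^2_{loc}$ and $f\ne0$, this implies $f\in H^1$.

## 6. Proofs of Theorems A, B and C(2)

**Theorem A.** By Section 5, there is $f_0\in\mathcal H\cap H^1$. After a modulation, $f_0$ has zero momentum. Its solution $v$ is global and bounded in $H^1$.

By mass conservation, $\|\hat v(t)\|_{L^2[-L,L]}$ is bounded below for some fixed $L$. By §5.1, the parameters $\log N$ and $\xi$ of $g(t)$ are therefore bounded.

Let $\mathcal O(f_0)\subset\mathcal H$ be the $X$-closure of all translates of the orbit. It is flow-invariant, bounded in $H^1$, and compact in $X$ modulo translations. On this set, convergence in $X$ implies convergence in $H^{1/2}$ and weak convergence in $H^1$. So mass and momentum are constant on it, and the energy
$$E[f]=\frac12\|f'\|_2^2+\frac\mu{2\alpha+2}\|f\|_{2\alpha+2}^{2\alpha+2}$$
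is lower semicontinuous.

Let $f_1$ minimize the energy on $\mathcal O(f_0)$. By lower semicontinuity and minimality, the energy is constant on $\mathcal O(f_1)\subset\mathcal O(f_0)$. Convergence in $X$ there implies strong convergence in $H^1$. Hence $\mathcal O(f_1)$ is compact in $H^1\cap X$ modulo translations.

For the solution $v_1$ with data $f_1$, use the classical interaction Morawetz identity [PV], which is (6) with $b(\omega)=\omega$:
$$\frac d{dt}\int A\,\omega\,d\nu=2\int A'\omega^2d\nu+\frac{2\mu\alpha}{\alpha+1}\int\rho^{\alpha+1}(A'*\rho).$$
Take $A$ odd with $A'=\chi_R/\chi(0)$. The quantity being differentiated is bounded in time, so the right side has time average zero. As $R\to\infty$, compactness shows that the right side converges, uniformly in time, to
$$4\|v_1\|_2^2\Big(\|\partial_xv_1\|_2^2+\frac{\mu\alpha}{2\alpha+2}\|v_1\|_{2\alpha+2}^{2\alpha+2}\Big).$$
The bracket therefore has time average zero. By continuity and compactness, it vanishes at some $f\in\mathcal O(f_1)$. Since $f\ne0$, we have $\mu=-1$ and (1) holds. The orbit of $f$ stays in $\mathcal O(f_1)$. ∎

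**Theorem C(2).** If $E_2<\infty$, then (Q2) provides an almost periodic solution with $\mu=1$. This contradicts Theorem A. ∎

**Theorem B.** Apply Theorem A to the solution from (Q2). On its hull, $\ell\le E_2$. By (1),
$$E[cf]=\frac{c^2}{2\alpha+2}\Big(\frac\alpha2-c^{2\alpha}\Big)\|f\|_{2\alpha+2}^{2\alpha+2}<0\qquad\text{for }c>(\alpha/2)^{1/(2\alpha)}.$$

A negative-energy solution is bounded in $L^\infty$ and bounded below in $L^{2\alpha+2}$. Since $3\alpha<2\alpha+2$, it is also bounded below in $L^{3\alpha}$. By (Q1), it scatters in neither time direction.

Taking $c=1$ gives a solution $v$ with $\ell(v(t))\le E_2$ for all $t$. The definition of $E_2$ and time reversal give $\limsup_{t\to\pm\infty}\ell(v(t))\ge E_2$. This proves part 1.

For every $c>(\alpha/2)^{1/(2\alpha)}$ we also have $E_1\le\ell(cf)\le cE_2$. Letting $c$ decrease to this value proves part 2. ∎
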